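# Generative compressed sensing with Fourier measurements: a sharp bound beyond coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berk, Brugiapaglia, Joshi, Plan, Scott and Yilmaz showed that, up to logarithms, $n\alpha^2kd$ random rows of a unitary matrix suffice to recover signals from a depth-$d$ ReLU generator with latent dimension $k$ and coherence $\alpha$. For typical generators this is $k^2d^2$. They asked whether $kd$ rows can suffice with non-random weights.

We prove their recovery bound with $n\alpha^2$ replaced by a *truncated coherence* $\kappa$. This parameter is never larger than the coherence factors in their theorem or its variable-density successors. It is bounded by an absolute constant for explicit classes of deterministic networks, which gives the rate $kd$.

We also prove a matching lower bound for all non-adaptive row selections and all decoders. In particular, some networks with the typical coherence $n\alpha^2=O(kd)$ require $\Omega(k^2d^2\log n)$ Fourier measurements. So coherence alone cannot give the rate $kd$.

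## 1. Setting and previous results

Throughout, $C,c>0$ are absolute constants, $\|\cdot\|$ is the Euclidean norm, and $\sigma(u)=\max(u,0)$. A *$(k,d,n)$-network* is a map
$$G(z)=W^{(d)}\sigma(\cdots\sigma(W^{(1)}z)),\qquad W^{(i)}\in\mathbb R^{k_i\times k_{i-1}},$$
with $k_0=k\ge2$, $k_d=n$ and all $k_i\geq k$. We assume $d\ge2$ and $G\not\equiv0$. Let $R$ be the range of $G$, and let $T$ be the set of unit vectors in $R-R$. For a failure probability $\varepsilon\in(0,1)$, put
$$D=k\sum_{i=1}^{d-1}\log\frac{2ek_i}{k}\ \ge k,\qquad H=D+\log\frac1\varepsilon .$$

We use the following fact from [1, Section S2]. The set $R$ is a finite union of polyhedral cones. The set $R-R$ is a union of at most $e^{2D}$ polyhedral cones, each of dimension at most $2k$. Let $\Delta$ be the union of the spans of the latter cones.

Fix a unitary $U\in\mathbb C^{n\times n}$. The *local coherences* and the *coherence* are
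$$\alpha_i=\sup_{x\in\Delta,\ \|x\|=1}|(Ux)_i|,\qquad \alpha=\max_i\alpha_i .$$

Given a probability vector $p$ on $[n]$, the measurement matrix $A$ is formed in one of two ways.

* **Bernoulli sampling.** Row $i$ of $U$ is kept independently with probability $\pi_i=\min(1,mp_i)$ and is divided by $\sqrt{\pi_i}$. The expected number of rows is at most $m$. Rows with $\pi_i=1$ are called *saturated*. Uniform $p$ gives the model of [1].
* **Sampling with replacement.** We draw $m$ indices independently from $p$, and divide row $i$ by $\sqrt{mp_i}$. No row is saturated.

The data are $b=Ax_0+\eta$. Let $\bar x$ be a nearest point of $R$ to $x_0$, and put $x^\perp=x_0-\bar x$.

The main theorem of [1] concerns uniform Bernoulli sampling with $m\ge Cn\alpha^2H$. With probability at least $1-\varepsilon$, for all $x_0$ and $\eta$, every $\hat x\in R$ that minimizes $\|Ax-b\|$ over $R$ to within $\hat\varepsilon$ satisfies
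$$\|\hat x-x_0\|\le\|x^\perp\|+3\|Ax^\perp\|+3\|\eta\|+\tfrac32\hat\varepsilon. \tag{1}$$

The best sample complexities I know for fixed networks are the following, up to constants.

| Work | Sampling | Number of rows |
|---|---|---|
| Berk et al. [1] | uniform | $n\alpha^2H$ |
| Berk et al. [2]; see also [3, 4] | $p_i\propto\alpha_i^2$ | $H\sum_i\alpha_i^2$ |
| Plan, Scott and Yilmaz [5] | Bernoulli, $p_i\propto\alpha_i^2$ | $\sum_i\min(1,CH\alpha_i^2)$ |

The extensions in [6, 7] also use coherence factors.

Suppose $\Delta$ contains a $k$-dimensional subspace, with orthonormal basis $(e_l)$. Treating real and imaginary parts separately gives $\sum_l|(Ue_l)_i|^2\le2\alpha_i^2$, so $\sum_i\alpha_i^2\ge k/2$. The first two bounds are then at least of order $k^2d$. At the typical coherence $n\alpha^2\approx kd$ found in [1], the bound of [1] is of order $k^2d^2$. Both [1] and [2] ask whether this can be reduced to $kd$.

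The rate $kd\log n$ is known for Gaussian measurements [8]. It is also known for i.i.d. rows with bounded fourth moments in every direction of $\mathbb R^n$ [9]. Uniformly sampled rows of $\sqrt n\,U$ fail that hypothesis, since some direction has fourth moment at least $n/4$. For networks with random weights, [1] reports an improved bound by Naderi and Plan.

The known lower bounds [10, 11] apply to arbitrary linear measurements, so they cannot exceed the Gaussian rate.

## 2. New results

**Definition.** For a unit vector $x$ and $K>0$, let
$$\mathcal E_K(x)=\sum_{i=1}^n\min\big(|(Ux)_i|^2,\ Kp_i\big).$$
The *truncated coherence* $\kappa(p)$ is the least $K$ such that $\mathcal E_K(x)\ge\frac12$ for all $x\in T$. It is $\infty$ if there is no such $K$. We write $\kappa_{\rm u}$ when $p$ is uniform.

Coherence requires that clipping the spectrum lose no energy. Truncated coherence only requires that half the energy survive. If $Kp_i\ge\alpha_i^2$ for all $i$, then $\mathcal E_K=1$ on $T$. Hence
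$$\kappa_{\rm u}\le n\alpha^2,\qquad \kappa(p)\le\sum_i\alpha_i^2\quad\text{when }p_i\propto\alpha_i^2. \tag{2}$$

For a vector $v$ indexed by the rows of $A$, let $\|v\|_{[s]}$ be the smallest Euclidean norm obtainable by deleting at most $s$ entries belonging to unsaturated rows.

**Theorem 1 (recovery).** *In either sampling model, suppose that*
$$m\ge C\,\kappa(p)\,\big(D+\log(1/\varepsilon)\big).$$

**(a)** *With probability at least $1-\varepsilon$, the bound (1) holds for all $x_0$ and $\eta$, and for all $\hat x\in R$ that minimize $\|Ax-b\|$ over $R$ to within $\hat\varepsilon$.*

**(b)** *Fix $x_0$ and an integer $s$ with $6\log(1/\varepsilon)\le s\le m/(288\kappa(p))$; such an $s$ exists. With probability at least $1-2\varepsilon$, for all $\eta$, every $\hat x\in R$ that minimizes $\|Ax-b\|_{[2s]}$ over $R$ to within $\hat\varepsilon$ satisfies*
$$\|\hat x-x_0\|\le6\|x^\perp\|+3\|\eta\|_{[s]}+\tfrac32\hat\varepsilon .$$

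By (2), part (a) contains the main theorem of [1] and recovers all three sample complexities in the table. Part (b) removes the term $\|Ax^\perp\|$ and tolerates $s$ arbitrarily corrupted unsaturated measurements. Its error bound has the same form as the Gaussian guarantee of [8].

The next theorem shows when $\kappa=O(1)$, so that $O(D)$ rows suffice. Let $V\supseteq R-R$ be the column space of $W^{(d)}$. Conditions on $V$ leave all other weights arbitrary.

**Theorem 2 (the linear rate).**

**(a) A computable certificate.** *Let all $p_i>0$. Let the columns of $Q$ be an orthonormal basis of $V$, and let $q_i$ be the $i$th row of $UQ$. Put*
$$B_i=\frac{\operatorname{Re}(q_i^*q_i)-p_iI}{\sqrt{p_i}},\qquad \Gamma_{ij}=\operatorname{tr}(B_iB_j).$$
*Then $\kappa(p)\le\frac12(1+\lambda_{\max}(\Gamma))$.*

**(b) Most last layers.** *If $\|Ux\|_1\ge\frac34\sqrt n\,\|x\|$ on $V$, then $\kappa_{\rm u}\le36$. For $k_{d-1}\le cn$, this condition holds for all $W^{(d)}$ outside a set of standard Gaussian measure at most $2e^{-cn}$. The other weights may depend on $W^{(d)}$.*

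**(c) An explicit class.** *Let $U$ be the discrete Fourier transform (DFT). Let $J\subset\mathbb Z_n$ be a Sidon set, meaning that its nonzero differences are all distinct. If the columns of $W^{(d)}$ are supported on $J$, then $\kappa_{\rm u}\le1$.*

**(d) An exponential gap.** *The class in (c) contains a $(2,2,n)$-network of hidden width $n$ with $\alpha_i^2\ge c/\sqrt n$ for every $i$.*

For the network in (d) and constant $\varepsilon$, every bound in the table is $\Omega(\sqrt n\log n)$. Theorem 1 gives $O(\log n)$.

**Theorem 3 (matching lower bound).** *Let $U$ be the DFT or any real orthogonal matrix. Let $k\ge2$, $d\ge4$, $K\ge1$ and $n\ge w\ge(2Kkd)^6$ be integers. There is a $(k,d,n)$-network with all hidden widths equal to $w$ and*
$$\kappa_{\rm u}\le n\alpha^2\le24K,$$
*together with a finite set $X\subset R$ of unit vectors, that has the following property.*

*Let $x_0$ be uniform on $X$, and let $S\subseteq[n]$ be any random set independent of $x_0$. Suppose some decoder, given $S$ and the noiseless values $((Ux_0)_i)_{i\in S}$, achieves $\|\hat x-x_0\|<\frac12$ with probability at least $\frac12$. Then*
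$$\mathbb E|S|\ge\tfrac1{100}\,Kkd\log_2w .$$

In this range of parameters, Theorems 1 and 3 show that the worst-case sample complexity over width-$w$ networks with $\kappa_{\rm u}\le24K$ is
$$\Theta(Kkd\log w).$$
The same is true over the smaller class with $n\alpha^2\le24K$.

Taking $K=kd$ and $w=n$ shows that $k^2d^2\log n$ measurements can be necessary at typical coherence. This confirms the conjecture in [1, Epilogue] that passing the quadratic bottleneck requires more than coherence.

Finally, $\kappa$ is relevant for each individual network. If the lower isometry constant $4/9$ used in Section 3 is raised to $3/4$, a term of order $\kappa\log(1/\varepsilon)$ is unavoidable.

**Proposition 4.** *Let $\kappa(p)>1$. In the Bernoulli model, assume also that all $mp_i\le\frac12$. Then*
$$\mathbb P\big(\exists x\in T:\ \|Ax\|^2<\tfrac34\big)\ge\tfrac13e^{-m/\kappa(p)}.$$

**Sources of the methods.** Bounding a quadratic process from below by truncation is the idea of the small-ball method [12, 13], which is also behind [9]. Stability under deletion of measurements appears in [13]. The decoder in Theorem 1(b) is least trimmed squares [14]. Theorem 2(b) uses the standard proof of the Dvoretzky–Milman theorem. Theorem 3 uses iterated sawtooth maps [15, 16] and, like [10, 11], places a large separated set in the range. Its additional ingredient is an exact gating construction that keeps *every* difference of outputs incoherent.

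## 3. Proof of Theorem 1

We use symmetrization and two standard inequalities.

*Contraction* [17, Theorem 11.6]. Let $\varphi$ be $\ell$-Lipschitz with $\varphi(0)=0$, and let $\epsilon_j$ be independent random signs. For every bounded set $\Theta$ of real vectors,
$$\mathbb E\sup_{t\in\Theta}\sum_j\epsilon_j\varphi(t_j)\le\ell\,\mathbb E\sup_{t\in\Theta}\sum_j\epsilon_jt_j .$$

*Talagrand's inequality in the form of Klein and Rio* [18, Theorem 1.1]. Let $Z=\sup_x\sum_jY_j(x)$ over a countable index set. Assume that the processes $Y_j$ are independent and centered, that $|Y_j(x)|\le\beta$, and that $\sum_j\operatorname{Var}Y_j(x)\le v$ for all $x$. Then, for $u>0$,
$$\mathbb P(Z\ge\mathbb EZ+u)\le\exp\Big(-\frac{u^2}{2v+4\beta\,\mathbb EZ+3\beta u}\Big).$$

**Lemma 5.** *Let $K>0$, $0<\delta\le1$ and $m\ge256\,\delta^{-2}KH$. With probability at least $1-\varepsilon$, for all $x\in T$ and all integers $s\ge0$,*
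$$\|Ax\|_{[s]}^2\ge\mathcal E_K(x)-\delta-2sK/m .$$

*Proof.* Let $A_0$ be the deterministic block of saturated rows. Regard the other rows as independent random linear functionals $a_j$, where an unselected Bernoulli row is the zero functional. In both models,
$$\|A_0x\|^2+\sum_j\mathbb E|a_j(x)|^2\le\|x\|^2. \tag{3}$$
With $\lambda=K/m$, direct computation in either model also gives
$$\sum_j\mathbb E\min(|a_j(x)|^2,\lambda)=\sum_{i\text{ unsaturated}}\min(|(Ux)_i|^2,Kp_i). \tag{4}$$

Put $\varphi(u)=\min(u^2,\lambda)$, and define
$$f_j(x)=\varphi(\operatorname{Re}a_j(x))+\varphi(\operatorname{Im}a_j(x)),\qquad F(x)=\|A_0x\|^2+\sum_jf_j(x).$$
Then
$$\min(|a_j(x)|^2,\lambda)\le f_j(x)\le\min(|a_j(x)|^2,2\lambda).$$
Together with (4), this gives, for unit $x$,
$$\mathbb EF(x)\ge\mathcal E_K(x),\qquad \|Ax\|_{[s]}^2\ge F(x)-2\lambda s. \tag{5}$$

Fix one of the subspaces $E$ forming $\Delta$, with orthonormal basis $(e_l)$. Let $Z$ be the supremum of $\mathbb EF(x)-F(x)$ over the unit sphere of $E$. By continuity, we may take the supremum over a countable dense subset.

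The function $\varphi$ is $2\sqrt\lambda$-Lipschitz. Symmetrization and contraction give
$$\mathbb EZ\le4\sqrt\lambda\,\Big(\mathbb E\sup_x\sum_j\epsilon_j\operatorname{Re}a_j(x)+\mathbb E\sup_x\sum_j\epsilon_j\operatorname{Im}a_j(x)\Big).$$
By Cauchy–Schwarz and Jensen, the first expectation is at most
$$\Big(\sum_{l,j}\mathbb E(\operatorname{Re}a_j(e_l))^2\Big)^{1/2},$$
and similarly for the second. By (3), the two quantities under the square roots sum to at most $\dim E\le2k$. Hence
$$\mathbb EZ\le8\sqrt{\lambda k}\le\delta/2 .$$

Each $f_j$ lies in $[0,2\lambda]$. By (3),
$$\sum_j\operatorname{Var}f_j(x)\le2\lambda\sum_j\mathbb Ef_j(x)\le2\lambda .$$
The Klein–Rio inequality with $\beta=v=2\lambda$ and $u=\delta/2$ now gives
$$\mathbb P(Z\ge\delta)\le\exp\Big(-\frac{\delta^2}{72\lambda}\Big)\le e^{-3H}.$$
There are at most $e^{2D}$ subspaces, and $e^{2D-3H}\le\varepsilon$. A union bound and (5) finish the proof. ∎

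**Proof of Theorem 1.** Take $C=256\cdot36^2$, and apply Lemma 5 with $K=\kappa(p)$ and $\delta=1/36$. With probability at least $1-\varepsilon$, for all integers $0\le s\le m/(288\kappa(p))$ and all $x\in T$,
$$\|Ax\|_{[4s]}^2\ge\tfrac12-\tfrac1{36}-\tfrac1{36}=\tfrac49 .$$

Deleting the union of two index sets shows that
$$\|u+v\|_{[s+s']}\le\|u\|_{[s]}+\|v\|_{[s']}.$$
Suppose $\hat x\in R$ minimizes $\|Ax-b\|_{[2s]}$ over $R$ to within $\hat\varepsilon$. Since $\hat x-\bar x$ lies in the cone $R-R$,
$$
\begin{aligned}
\tfrac23\|\hat x-\bar x\|&\le\|A(\hat x-\bar x)\|_{[4s]}\\
&\le\|A\hat x-b\|_{[2s]}+\|A\bar x-b\|_{[2s]}\\
&\le2\|Ax^\perp+\eta\|_{[2s]}+\hat\varepsilon .
\end{aligned}
$$
Therefore
$$\|\hat x-x_0\|\le\|x^\perp\|+3\|Ax^\perp\|_{[s]}+3\|\eta\|_{[s]}+\tfrac32\hat\varepsilon. \tag{6}$$
Taking $s=0$ proves (a).

For (b), an admissible $s$ exists because $m/(288\kappa(p))\ge1152H$. If $x^\perp=0$, then (6) is enough. Otherwise put $v=x^\perp/\|x^\perp\|$ and
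$$Y=\|A_0v\|^2+\sum_j\min(|a_j(v)|^2,2/s).$$
By (3), $\mathbb EY\le1$. Independence and the inequality $2^u\le1+u$ on $[0,1]$ give
$$\mathbb E\,2^{sY/2}\le e^{s\,\mathbb EY/2}\le e^{s/2}.$$
Thus $\mathbb P(Y\ge2)\le e^{s/2}2^{-s}\le e^{-s/6}\le\varepsilon$.

When $Y<2$, fewer than $s$ indices $j$ have $|a_j(v)|^2\ge2/s$. Deleting them shows that $\|Av\|_{[s]}^2\le Y<2$. Substitute this in (6) and use $1+3\sqrt2<6$. ∎

## 4. Proofs of Theorem 2 and Proposition 4

We use the elementary inequality
$$\min(u,v)\ge u-\frac{u^2}{4v}\qquad(u\ge0,\ v>0). \tag{7}$$
For a unit vector $x$ with $y=Ux$, it gives
$$\mathcal E_K(x)\ge1-\frac1{4K}\sum_i\frac{|y_i|^4}{p_i}.$$
Hence
$$\kappa(p)\le\frac12\sup_{x\in T}\sum_i\frac{|(Ux)_i|^4}{p_i}. \tag{8}$$

**Proof of (a).** Write $x=Qv$ with $\|v\|=1$. Since $\sum_i|y_i|^2=\sum_ip_i=1$,
$$\sum_i\frac{|y_i|^4}{p_i}=1+\sum_i\frac{(|y_i|^2-p_i)^2}{p_i}=1+\sum_i\big(\operatorname{tr}(B_ivv^\top)\big)^2 .$$
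The matrix $vv^\top$ has Frobenius norm one, and $\Gamma$ is the Gram matrix of the real symmetric matrices $B_i$. So the last sum is at most $\lambda_{\max}(\Gamma)$. Now apply (8).

**Proof of (b).** Let $x\in T$, and let $Y=\sqrt n\,|y_i|$ with $i$ uniform on $[n]$. Then $\mathbb EY^2=1$ and $\mathbb EY\ge3/4$. By Jensen's inequality and (7),
$$\mathcal E_{36}(x)=\mathbb E\big[\min(Y,6)^2\big]\ge\big(\tfrac34-\tfrac1{24}\big)^2=\tfrac{289}{576}>\tfrac12 .$$

Now let $W=W^{(d)}$ have independent standard Gaussian entries. For a fixed unit vector $v$, the vector $g=Wv$ is standard Gaussian. Each $|(Ug)_i|$ has the law of $(\theta g_1^2+(1-\theta)g_2^2)^{1/2}$ for some $\theta\in[0,1]$. By concavity this is at least $\theta|g_1|+(1-\theta)|g_2|$, so its mean is at least $\sqrt{2/\pi}>0.797$.

The map $g\mapsto\|Ug\|_1$ is $\sqrt n$-Lipschitz. Gaussian concentration therefore gives $\|UWv\|_1\ge0.79n$ except with probability $e^{-c'n}$, for an absolute $c'>0$.

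Take a $0.01$-net of the unit sphere with at most $201^{k_{d-1}}$ points. Suppose $k_{d-1}\le cn$ with $c$ small enough. With probability at least $1-2e^{-cn}$, the last bound holds on the whole net, and also $\|W\|_{\rm op}\le1.02\sqrt n$. On this event, every unit vector $v$ satisfies
$$\|UWv\|_1\ge0.79n-0.0102n\ge0.765n\ge\tfrac34\sqrt n\,\|Wv\| .$$

**Proof of (c).** Let $x$ be a real unit vector supported on $J$. Parseval's identity and the Sidon property give
$$n\sum_i|y_i|^4=\sum_{h\in\mathbb Z_n}\Big(\sum_ax_ax_{a+h}\Big)^2=1+\sum_{a\ne a'}x_a^2x_{a'}^2\le2 .$$
Now apply (8).

**Proof of (d).** The Erdős–Turán construction [19], placed inside $[0,n/2)$, gives a Sidon set $J\subset\mathbb Z_n$ with $|J|\ge c\sqrt n$. For $0\le i<n$, let $v_i$ be the longer of the two vectors
$$(\cos(2\pi ia/n))_{a\in J},\qquad(\sin(2\pi ia/n))_{a\in J},$$
extended by zero. Then $\|v_i\|^2\ge|J|/2$ and $|(Uv_i)_i|\ge\|v_i\|^2/\sqrt n$.

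Put $G(\xi,h)=\sum_{j=0}^{n-1}w_j\,\sigma(\xi-jh)$. The equations $G(i+1,1)=v_i$ are triangular with unit diagonal. They determine vectors $w_j$ supported on $J$. Since $v_i\in R\subseteq\Delta$, we get $\alpha_i^2\ge|J|/(2n)$. ∎

In this last example, under uniform sampling, any selected row $i$ gives $\|Av_i\|^2\ge\frac{|J|}{2m}\|v_i\|^2$ when $m\le n$. So the two-sided restricted isometry property used in [1, 2, 4, 5] is false unless $m\gtrsim\sqrt n$, although recovery succeeds with $m=O(\log n)$.

**Proof of Proposition 4.** Take $1\le K<\kappa(p)$, and choose $x\in T$ with $\mathcal E_K(x)<\frac12$. Put $y=Ux$, $I=\{i:|y_i|^2>Kp_i\}$ and $\rho=\sum_{i\in I}p_i$. Then
$$K\rho+\sum_{i\notin I}|y_i|^2<\tfrac12 ,$$
so $\rho\le1/(2K)$.

Since $1-u\ge e^{-2u}$ on $[0,\frac12]$, the sample misses $I$ with probability at least $e^{-2m\rho}\ge e^{-m/K}$. Conditionally on missing $I$, the mean of $\|Ax\|^2$ in either model is at most
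$$\frac{1/2-K\rho}{1-\rho}\le\frac12 .$$
By Markov's inequality, $\|Ax\|^2<\frac34$ with conditional probability at least $\frac13$. Now let $K\uparrow\kappa(p)$. ∎

## 5. Proof of Theorem 3

The network reads about $kd\log w$ bits from its input. It encodes them with an error-correcting code and writes the codeword into one of $K$ disjoint frequency bands. The output passes through zero whenever a bit changes, so the range consists exactly of the rays through the codewords.

### Step 0. Parameters

Put
$$r=d-3,\quad q_0=\lfloor w^{1/4}\rfloor,\quad q=Kq_0,\quad P=(k-1)r(q-1),\quad L=12P .$$
Since $kd\ge8$, the hypothesis on $w$ gives $w\ge2^{24}$ and $\sqrt w\ge64K^3(kd)^2$. Consequently
$$q_0\ge\max(64,w^{1/5}),\qquad KP^2\le K^3(kd)^2\sqrt w\le w/64. \tag{9}$$

Let $\omega_0=1$ and $\omega_\mu=2(-1)^\mu$ for $\mu\ge1$. For an integer $M\geq 1$, consider the zigzag function
$$u\mapsto\sum_{\mu=0}^{M-1}\omega_\mu\,\sigma(u-\mu). \tag{10}$$
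It is affine between consecutive integers, and it equals $u\bmod2$ at the integers $0\le u\le M$.

Call a quantity *available* after a layer if it is a linear function of that layer's activations. The input counts as layer $0$. An available quantity $f$ can be carried through the next layer with two neurons, since $f=\sigma(f)-\sigma(-f)$. No biases are used.

### Step 1. Digits (layers $1,\dots,r-1$)

Write the input as $z=(\xi_1,\dots,\xi_{k-1},h)$. Define
$$\xi_{i,1}=\xi_i,\qquad \xi_{i,\ell+1}=\sum_{\mu=0}^{q-1}\omega_\mu\,\sigma(q\xi_{i,\ell}-\mu h)\quad(1\le\ell<r).$$
Carry $h$ and the earlier values forward. After layer $r-1$, the following $P$ quantities are then available:
$$u_\nu=q\xi_{i,\ell}-\mu h,\qquad\nu=(i,\ell,\mu)\in[k-1]\times[r]\times[q-1].$$

Let $\mathcal A=\{0,\dots,q-1\}^{[k-1]\times[r]}$. For $a\in\mathcal A$, define $v(a)\in\{0,1\}^P$ by
$$v(a)_{i,\ell,\mu}=\mathbf 1[\mu\le a_{i,\ell}].$$
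The map $a\mapsto v(a)$ is injective.

When $h=1$, the map $\xi_{i,\ell}\mapsto\xi_{i,\ell+1}$ sends each interval $(\mu/q,(\mu+1)/q)$, $0\le\mu<q$, onto $(0,1)$. Working backwards from $\ell=r$, we find for each $a\in\mathcal A$ an input $z_a$ with $h=1$ and
$$a_{i,\ell}<q\xi_{i,\ell}<a_{i,\ell}+1\quad\text{for all }i,\ell .$$
At $z_a$, every $u_\nu$ is nonzero, and $u_\nu>0$ exactly when $v(a)_\nu=1$. Put
$$\gamma=\min_{a,\nu}|u_\nu(z_a)|>0 .$$

### Step 2. Exact gating (layers $r$ and $r+1$)

Layer $r$ computes $\sigma(u_\nu\pm\gamma h)$, $\sigma(\pm u_\nu)$ and $\sigma(\pm h)$. This makes available
$$e_\nu=\sigma(u_\nu+\gamma h)-2\sigma(u_\nu)+\sigma(u_\nu-\gamma h)=\max(\gamma|h|-|u_\nu|,0)$$
and $\tau=\gamma h-\sum_\nu e_\nu$. Layer $r+1$ computes
$$t=\sigma(\tau),\qquad g_\nu=\sigma\big(\tau-\sigma(-u_\nu)\big).$$

**Claim.** *As $z$ ranges over $\mathbb R^k$, the pair $(t,g)$ ranges exactly over $\{(t,\,t\,v(a)):t\ge0,\ a\in\mathcal A\}$.*

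If $\tau\le0$, then $(t,g)=0$. If $\tau>0$, then $h>0$, and for every $\nu$,
$$0<\tau\le\gamma h-e_\nu=\min(\gamma h,|u_\nu|).$$
So $u_\nu\neq 0$, with $g_\nu=t$ when $u_\nu>0$ and $g_\nu=0$ when $u_\nu<0$. Since $h>0$, the quantity $u_{i,\ell,\mu}$ decreases with $\mu$. Hence $g=t\,v(a)$ for some $a\in\mathcal A$.

Conversely, at $z_a$ all $e_\nu$ vanish, so $(t,g)=(\gamma,\gamma v(a))$. Positive homogeneity gives the whole ray. This proves the claim.

Define the *class* of $a$ to be $j(a)=\lfloor a_{1,1}/q_0\rfloor\in\{0,\dots,K-1\}$. With the conventions $g_{1,1,0}=t$ and $g_{1,1,q}=0$, the quantities
$$\chi_j=g_{1,1,jq_0}-g_{1,1,(j+1)q_0}=t\,\mathbf 1[j(a)=j]$$
are available after layer $r+1$.

### Step 3. Encoding (layer $r+2=d-1$)

Choose $\rho_1,\dots,\rho_L\in\{0,1\}^P$ such that
$$\Big|\sum_{l=1}^L(-1)^{\langle\rho_l,v\rangle}\Big|\le L/2\qquad\text{for all nonzero }v\in\{0,1\}^P. \tag{11}$$
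Such a choice exists. By Hoeffding's inequality, independent uniform choices fail with probability at most $2^{P+1}e^{-L/8}<1$.

The last hidden layer makes available
$$o_{j,l}=\sigma(\chi_j)-2\sum_{\mu=0}^{P-1}\omega_\mu\,\sigma\big(\langle\rho_l,g\rangle-\mu t-P(t-\chi_j)\big).$$
If $j\ne j(a)$, then $\chi_j=0$ and $\langle\rho_l,g\rangle\le Pt$, so every term vanishes. If $j=j(a)$, then $\chi_j=t$ and the zigzag identity (10) applies. Therefore
$$o_{j,l}=t\,\mathbf 1[j(a)=j]\,(-1)^{\langle\rho_l,v(a)\rangle}. \tag{12}$$

The neuron counts are as follows.

* Each layer before layer $r$ uses at most $(k-1)q+2(k-1)r+2\le3P$ neurons.
* Layer $r$ uses $4P+2$.
* Layer $r+1$ uses $P+1$.
* Layer $r+2$ uses $KLP+K$.

Each count is at most $13KP^2$, which is at most $w$ by (9). Pad every hidden layer to width $w$ with zero neurons.

### Step 4. The output layer

There are at least $n/3$ real unit vectors $\phi$ whose transforms $U\phi$ have pairwise disjoint supports. For real orthogonal $U$, take its rows. For the DFT, take the normalized cosines of frequencies $1\le f<n/2$, whose transforms are supported on $\{f,-f\}$.

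By (9), $KL\le n/3$. So we can form $KL$ disjoint groups of these vectors, each of size
$$\beta=\lfloor n/(3KL)\rfloor\ge n/(6KL).$$
Let $\psi_{j,l}$ be the sum of the vectors in group $(j,l)$, divided by $\sqrt\beta$. The vectors $\psi_{j,l}$ are orthonormal, their transforms have disjoint supports, and $\|U\psi_{j,l}\|_\infty\le\beta^{-1/2}$.

Define
$$G(z)=L^{-1/2}\sum_{j,l}o_{j,l}\,\psi_{j,l}.$$
This is a $(k,d,n)$-network. By the claim and (12), its range is exactly the union of the rays through the unit vectors
$$x_a=L^{-1/2}\sum_l(-1)^{\langle\rho_l,v(a)\rangle}\,\psi_{j(a),l},\qquad a\in\mathcal A .$$

Let $X=\{x_a:a\in\mathcal A\}$. Vectors of different classes are orthogonal. Within a class, apply (11) to $v(a)+v(a')\bmod2$. We obtain
$$|\langle x_a,x_{a'}\rangle|\le\tfrac12\quad(a\ne a'),\qquad\|Ux_a\|_\infty\le(L\beta)^{-1/2}\le\sqrt{6K/n}. \tag{13}$$

### Step 5. Coherence

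The set $R-R$ lies in the union of the planes $\operatorname{span}(x_a,x_{a'})$ with $a\ne a'$. A convex cone contained in a finite union of subspaces lies in one of them. So $\Delta$ lies in the same union.

For $x=\theta x_a+\theta'x_{a'}$, (13) gives
$$\|x\|^2\ge\theta^2+\theta'^2-|\theta\theta'|\ge\tfrac14(|\theta|+|\theta'|)^2$$
and
$$\|Ux\|_\infty\le(|\theta|+|\theta'|)\sqrt{6K/n}.$$
Hence $n\alpha^2\le24K$. The bound on $\kappa_{\rm u}$ follows from (2).

### Step 6. Counting measurements

Each class has $2^B$ elements, where
$$B=\log_2\frac{q^{(k-1)r}}{K}\ge(k-1)(d-3)\log_2q_0\ge\max\Big(6,\ \frac{kd\log_2w}{40}\Big).$$
The last inequality uses (9), $k-1\ge k/2$ and $d-3\ge d/4$.

Condition on $S$ and on the decoder's internal randomness. Let $m_j$ be the number of indices of $S$ in $\bigcup_l\operatorname{supp}(U\psi_{j,l})$. These unions are disjoint, so $\sum_jm_j\le|S|$.

For signals of class $j$, each of these $m_j$ measurements takes one of two values, and all other measurements are zero. Class $j$ therefore produces at most $2^{m_j}$ different data vectors.

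By (13), distinct points of $X$ are at distance at least $1$. Each output of the decoder is thus at distance less than $\frac12$ from at most one of them. So the conditional success probability is at most
$$\frac1K\sum_j\min(1,2^{m_j-B})\le\frac1K\sum_j\Big(2^{-B}+\frac{m_j}B\Big)\le\frac1{64}+\frac{|S|}{KB}.$$
The first inequality follows from convexity of $u\mapsto2^{u-B}$ on $[0,B]$, and it is trivial when $m_j>B$.

Now take expectations. A success probability of at least $\frac12$ forces
$$\mathbb E|S|\ge\tfrac{31}{64}KB\ge\tfrac1{100}Kkd\log_2w .\qquad∎$$

## 6. What remains open

Theorem 3 is a worst-case statement, and it needs $d\ge4$ and polynomially large width. It does not cover depths $2$ and $3$, very narrow networks, or adaptive sampling.

Theorem 1 treats arbitrary noise, as in [1]. I do not claim to improve the Gaussian-noise denoising terms of [4, 5]. As in [1], the guarantees concern approximate minimizers and do not address the cost of finding them.
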